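\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathcal A}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\Ub}{\overline{\mathcal U}}
\newcommand{\Ud}{\overline{\mathcal U}{}^{\vee}}
\newcommand{\Co}{\widehat{\mathcal C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
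\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Wi}{W^{\mathrm{inv}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Cluster potentials as Berenstein--Kazhdan decorations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Gross--Hacking--Keel--Kontsevich potential of a skew-symmetrizable cluster variety is a decoration in the sense of Berenstein--Kazhdan. Under the usual hypotheses of cluster duality, the frozen vertices define geometric crystal operators, and the potential is a decoration if and only if the Langlands dual Lie algebra acts on the mirror. In finite type the potential is then the pull-back of a Berenstein--Kazhdan function plus a positive invariant term, and its cone is a fibre product of a graded string cone with a polyhedral multiplicity cone. The theorem of Genz--Koshevoy--Schumann on the base affine space is a special case.
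\end{abstract}

\maketitle

\section*{Introduction}

Let $(\A,\X)$ be a skew-symmetrizable cluster ensemble over $\C$, and let $\Ud$ be the upper cluster algebra of the Langlands dual ensemble, with the frozen variables not inverted. We call the ensemble \emph{admissible} if its exchange matrix has full rank, it has a green-to-red sequence, and every frozen vertex has an optimized seed. In this situation Gross--Hacking--Keel--Kontsevich \cite{GHKK} construct a regular function $W$ on $\X$, the potential. For each seed $\Sigma$ the integer cone
\[
\Co_\Sigma=\{x\mid [W]_{\mathrm{trop}}(x)\ge0\}
\]
parametrizes the theta basis of $\Ud$.

Berenstein--Kazhdan \cite{BK2} obtain polyhedral parametrizations from a different source. They tropicalize \emph{decorations}, which are functions on a geometric crystal obeying a certain functional equation. Their basic examples are the function $f^B$ on the open Bruhat cell of a semisimple group $G$ and its parabolic versions $f^P$.

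Genz--Koshevoy--Schumann \cite{GKS} proved that the two constructions agree on the base affine space $G/\N$ of a simply laced group: there is a regular map $\varphi:\A\to\X$ with $f^B=W\circ\varphi$, and the cones of reduced word seeds are unimodularly equivalent to graded string cones.

We extend both statements from $G/\N$ to admissible ensembles, with no group given in advance. To a set $I$ of frozen vertices we attach, using only the exchange matrix, a symmetrizable generalized Cartan matrix $C$, rational $\Gm$-actions $e_i^c$ on $\X$, and derivations $E_i^\vee$ of $\Ud$, where $i\in I$. Let $\g^\vee$ be the derived Kac--Moody algebra of the transpose of $C$.

\begin{theorema}\label{A}
Let $(\A,\X)$ be admissible and let $I$ be a set of frozen vertices.
\begin{enumerate}
\item The actions $e_i^c$ satisfy the Verma relations of $C$.
\item The following are equivalent.
\begin{enumerate}
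\item The potential $W$ is a decoration for the $e_i^c$.
\item The $E_i^\vee$ are the raising generators of an integrable action of $\g^\vee$ on $\Ud$ by derivations, for which the cluster variables are weight vectors.
\end{enumerate}
\item Suppose that these conditions hold and that $C$ is of finite type. Then there are a standard parabolic subgroup $P$ and a regular morphism of geometric crystals $\pi$, from $\X$ to the lower Borel subgroup of the adjoint group of $C$, such that
\[
W=f^P\circ\pi+\Wi .
\]
The function $\Wi$ is invariant under all $e_i^c$, and in a suitable seed it is a Laurent polynomial with nonnegative coefficients.
\end{enumerate}
\end{theorema}

The conditions in (2) force each component of $C$ to be of finite or affine type (Proposition \ref{type}). So (3) applies to $I$ after at most one vertex is removed from each component.

In finite type, let $\gr\mathcal S_\ii$ be the graded string cone of $\g^\vee$ for a reduced word $\ii$ of the longest element $w_0$.

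\begin{theorema}\label{B}
In the situation of Theorem \ref{A}(3) there are a lattice $L$ and a linear map $\lambda$ from $L$ to the weight lattice of $\g^\vee$ with the following property. Put
\[
\mathcal M=\{z\in L\mid \lambda(z)\text{ is dominant},\ [\Wi]_{\mathrm{trop}}(z)\ge0\}.
\]
For every reduced word $\ii$ of $w_0$ there are a seed $\Sigma$ and an integral linear map which restricts to a bijection
\[
\Co_\Sigma\xrightarrow{\ \sim\ }\{(a,z)\mid z\in\mathcal M,\ (\lambda(z),a)\in\gr\mathcal S_\ii\}.
\]
Its first component is the string parametrization of the theta basis. The fibres of $\lambda$ on $\mathcal M$ count the multiplicities of the irreducible $\g^\vee$-modules in $\Ud$.
\end{theorema}

Condition (b) can often be read off from two seeds for each $i\in I$. Doing this for the base affine space gives the theorem of \cite{GKS} in all Lie types.

\begin{theorema}\label{Cc}
Let $G$ be simple and simply connected of rank at least two. For the ensemble of $G/\N$ we have $P=B$ and $\Wi=0$. There is a cluster ensemble map $\varphi:\A\to\X$ such that $\pi\circ\varphi$ is the quotient by the centre of $G$. In particular $f^B=W\circ\varphi$, and the cone of the seed $\Sigma_\ii$ is unimodularly equivalent to $\gr\mathcal S_\ii$.
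\end{theorema}

Apart from \cite{GKS}, the closest work is that of Fei \cite{Fei}. For skew-symmetric exchange matrices he uses quivers with potential to construct the matrix $C$, the derivations with their Serre relations, and a crystal on the tropical points. He shows that certain pairs of frozen vertices, called $\tau$-exact, give an integrable action, and that they restrict $C$ to finite or affine type. He also shows that maximal raising preserves cluster monomials, and he linearizes the string data of $\C[\N]$ in simply laced type. Perfectness of the theta basis in his setting is recorded in \cite{FL}. We reprove the parts we need for skew-symmetrizable matrices. Our contributions are the geometric crystal, the equivalence in Theorem \ref{A}(2), the formula for $W$, and Theorem \ref{B}.

The formula $W=f^P\circ\pi+\Wi$ is modelled on the central charge of a unipotent bicrystal \cite{BK2}. Geometric crystals on the cluster charts of double Bruhat cells were studied in \cite{KN,Ko}. Serre relations and moment maps for the potentials on moduli of local systems appear in \cite{GS}. For $G/\N$ in type $A$ the cones were compared in \cite{Mag,BF}. Comparisons of string cones with cluster data beyond the simply laced case are in \cite{KS,FO}, so Theorem \ref{Cc} should be seen mainly as a test of the general results.

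We do not remove admissibility. By \cite{CMMM} the potential describes the theta basis in many cases without optimized seeds, but our operators $e_i^c$ are defined through such seeds.

\section{Background and Notations}

\subsection{Lie algebras and flag minors}\label{lie}
For a symmetrizable generalized Cartan matrix $C=(c_{ij})_{i,j\in I}$, let $\g$ be the derived Kac--Moody algebra with generators $e_i,f_i,h_i$ and $[h_i,e_j]=c_{ij}e_j$. The $e_i$ generate the subalgebra $\n$.

If $C$ is of finite type, $G$ is the simply connected group of $\g$. It has Borel subgroups $B=T\N$ and $B_-=T\N_-$ and simple root subgroups $x_i(s)$, $y_i(s)$. We write $\bar T$ and $\bar B_-$ for the images of $T$ and $B_-$ in the adjoint group, and $\bar v$ for the standard lift of a Weyl group element $v$. The characters $\chi_i$ of $\N$ are given by $\chi_i(x_j(s))=\delta_{ij}s$, and $\chi=\sum_i\chi_i$.

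We let $e_i$ and $f_i$ act on $\C[G/\N]$ by differentiating left multiplication by $x_i(s)$ and $y_i(s)$. Then $\C[G/\N]=\bigoplus_\lambda V_\lambda$, where $V_\lambda$ is irreducible of lowest weight $-\lambda$ and is generated by the principal minor $\Delta_\lambda$. The flag minors $\Delta_{v\lambda}(g)=\Delta_\lambda(\bar v^{-1}g)$ satisfy
\begin{equation}\label{extremal}
\tfrac1{n!}e_i^n\Delta_\zeta=\Delta_{s_i\zeta},\qquad e_i\Delta_{s_i\zeta}=0\qquad\text{if }n=\zeta(h_i)\ge0 .
\end{equation}
For a reduced word $(i_1,\dots,i_m)$ of $w$ put $v_k=s_{i_1}\cdots s_{i_k}$. The functions
\begin{equation}\label{uk}
u_k=\Delta_{v_k\omega_{i_k}}/\Delta_{v_{k-1}\omega_{i_k}},\qquad 1\le k\le m,
\end{equation}
identify an open subset of $(B_-\cap BwB)/T\subset BwB/B$ with $\Gm^m$; see \cite[Lemma 2.12]{BFZ}.

The string datum of a crystal element $x$ along a word $\ii$ is $(a_1,a_2,\dots)$, where $a_1$ is the number of times $\tilde f_{i_1}$ can be applied to $x$, and $(a_2,\dots)$ is the string datum of $\tilde f_{i_1}^{a_1}x$ along $(i_2,\dots)$. The cone $\gr\mathcal S_\ii$ consists of the pairs $(\lambda,a)$ such that $a$ is a string datum in the crystal of the irreducible $\g^\vee$-module of lowest weight $-\lambda$. By the Chevalley involution this is the graded string cone of \cite{Lit}.

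\subsection{Geometric crystals and decorations}
A \emph{geometric crystal} is an irreducible variety with rational $\Gm$-actions $e_i^c$ and nonzero rational functions $\Gamma_i,H_i$ such that
\begin{equation}\label{gc}
\Gamma_j\circ e_i^c=c^{c_{ij}}\Gamma_j,\qquad H_i\circ e_i^c=cH_i,
\end{equation}
and such that the Verma relations of \cite{BK1} hold. There is one relation for each pair $i\ne j$ with $c_{ij}c_{ji}\le3$, and it involves only the actions labelled $i$ and $j$. For $c_{ij}=c_{ji}=-1$ it reads $e_i^ae_j^{ab}e_i^b=e_j^be_i^{ab}e_j^a$. A \emph{decoration} is a function $f$ with
\begin{equation}\label{dec}
f\circ e_i^c=f+\frac{c^{-1}-1}{H_i}+\frac{(c-1)\Gamma_i}{H_i}\qquad(i\in I).
\end{equation}
The model is $\bar B_-$. For $b\in\gamma\N_-$ with $\gamma\in\bar T$ one has $\Gamma_i=\alpha_i(\gamma)$, $H_i/\Gamma_i=\Delta_{s_i\omega_i}/\Delta_{\omega_i}$, and
\begin{equation}\label{model}
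e_i^c(b)=x_i\Big(\frac{(c-1)\Gamma_i}{H_i}\Big)\,b\,x_i\Big(\frac{c^{-1}-1}{H_i}\Big).
\end{equation}
We use three results of Berenstein--Kazhdan, all for $C$ of finite type.

\begin{itemize}
\item[(BK1)] Let an irreducible $\N$-variety have an equivariant rational map to $B_-\subset G/\N$, and suppose that the pull-backs $\phi_i$ of $\Delta_{s_i\omega_i}/\Delta_{\omega_i}$ are nonzero. Then the maps $p\mapsto x_i((c-1)/\phi_i(p))p$ satisfy the Verma relations \cite[Theorem 3.8]{BK1}.
\item[(BK2)] A double coset $\N g\N$ carries a function with $f(ngn')=\chi(n)+f(g)+\chi(n')$ only if it lies in $\N Z(L_P)\bar w_P\N$ for a standard parabolic subgroup $P$. Here $L_P$ is the Levi subgroup, $w_0^P$ is its longest element and $w_P=w_0^Pw_0$. On this set $f^P(n\tau\bar w_Pn')=\chi(n)+\chi(n')$ is well defined \cite[\S1.4]{BK2}.
\item[(BK3)] The crystal of a perfect basis of a locally finite module is the disjoint union of the Kashiwara crystals of its irreducible summands \cite[\S5, Theorem 5.37]{BK2}.
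\end{itemize}

From now on we write $[f]$ for the tropicalization of a subtraction-free function $f$, using the minimum.

\subsection{Cluster ensembles}
Let $M=M_0\sqcup M_1$ be the set of vertices, with $M_0$ frozen and $M_1$ mutable. A seed carries integers $b_{kl}$, defined when $k$ or $l$ is mutable, with $d_kb_{kl}=-d_lb_{lk}$ for fixed positive rational numbers $d_k$. Mutation at $k\in M_1$ changes the signs in row and column $k$, inverts $X_k$, and is otherwise given by
\begin{gather}
b'_{lj}=b_{lj}+[b_{lk}]_+[b_{kj}]_+-[-b_{lk}]_+[-b_{kj}]_+,\label{bmut}\\
A_kA_k'=\prod_lA_l^{[b_{lk}]_+}+\prod_lA_l^{[-b_{lk}]_+},\qquad
X_l'=X_lX_k^{[b_{kl}]_+}(1+X_k)^{-b_{kl}}.\label{mut}
\end{gather}
The Langlands dual ensemble $(\A^\vee,\X^\vee)$ has entries $-b_{lk}$ and symmetrizers $1/d_k$.

We also use the space $\At$ with principal coefficients. It has one extra row for each $l\in M$, and these rows form the identity matrix in the initial seed. The extra variables are called \emph{parameters} and are always inverted. Setting them equal to $1$ gives $\A$.

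A \emph{completion} $\mathsf B$ is a choice of integers $b_{ij}$ for $i,j\in M_0$, transported to all seeds by \eqref{bmut}. Each entry can be prescribed freely in a seed of our choice, and $d_ib_{ij}+d_jb_{ji}$ is independent of the seed. A completion defines an ensemble map
\[
p_{\mathsf B}:\At\to\X,\qquad p_{\mathsf B}^*X_l=\prod_kA_k^{b_{kl}},
\]
where the product includes the parameters; see \cite[Proposition 3.9]{FZ}. In every seed it is a split surjection of tori. For mutable $k$ the monomial $Y_k=p_{\mathsf B}^*X_k$ does not depend on the completion.

For each of $\A$, $\At$ and $\A^\vee$, the upper cluster algebra $\U$ is the intersection of the Laurent rings of all seeds. The order $\ord_j$ in a frozen variable $A_j$ is independent of the seed. We put $\Ub=\{f\in\U\mid\ord_jf\ge0\text{ for }j\in M_0\}$. A \emph{cluster monomial} is a Laurent monomial in one seed whose mutable exponents are nonnegative, or equivalently one that lies in $\U$.

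\subsection{Theta functions}
From now on the ensemble is admissible. A green-to-red sequence then exists in every seed \cite{Mu}, also for the opposite and the Langlands dual matrices. Thus every vector with nonpositive mutable entries is the $g$-vector of a cluster monomial. We use the following facts.

\begin{itemize}
\item[(T1)] The theta functions $\vartheta_g$ form a basis of $\U$ which contains the cluster monomials and has nonnegative structure constants. In each seed $\vartheta_g=A^gP_g(Y_k:k\in M_1)$, where $P_g$ is a polynomial with nonnegative coefficients and constant term $1$. The vector $g$ runs through the lattice of exponents and mutates like a column in \eqref{bmut}. See \cite[Theorem 0.3, Proposition 0.14]{GHKK} and \cite{Q1}.
\item[(T2)] Let $K\subset M_1$. Setting $Y_k=0$ in $P_g$ for $k\in K$ turns $\vartheta_g$ into the theta function with the same $g$-vector for the seed in which $K$ is frozen. In particular the resulting polynomial depends only on the $g_l$ with $l\in M_1\setminus K$. If $\vartheta_g$ is a cluster monomial, so is the resulting theta function. See \cite{Q2}, and also \cite{Mu,CL}.
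\end{itemize}

Consider a finite sum $\sum c_g\vartheta_g$ with nonzero coefficients, and a frozen vertex $j$. If every $Y_k$ has nonnegative degree in $A_j$, then the sum has order $\min g_j$. If every $Y_k$ has nonpositive degree in $A_j$, then the sum has degree $\max g_j$ in $A_j$. Indeed, among the terms with extremal $g_j$, choose one such that $A^g$ is not the leading monomial of another one times a monomial in the $Y_k$. Then $A^g$ cannot cancel. We call this the \emph{leading term argument}.

\section{The geometric crystal of a cluster ensemble}

\subsection{The potential}
A seed is \emph{optimized} for $j\in M_0$ if $b_{kj}\le0$ for all $k\in M_1$. It is \emph{co-optimized} for $j$ if $b_{kj}\ge0$ for all $k\in M_1$. Define $W_j=X_j^{-1}$ in an optimized seed and $H_j=X_j$ in a co-optimized seed. The potential is $W=\sum_{j\in M_0}W_j$.

\begin{lem}\label{HW}
Given a green-to-red sequence, a frozen vertex has an optimized seed if and only if it has a co-optimized seed. The functions $W_j$ and $H_j$ are independent of the choices, and their pull-backs to $\At$ are cluster monomials. In every seed $H_j/X_j$ is a polynomial in the mutable $X_k$, and $W_jX_j$ is a polynomial in their inverses. Both polynomials have nonnegative coefficients and constant term $1$.
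\end{lem}

\begin{proof}
Column $j$ of a completion $\mathsf B$ mutates like a $g$-vector. If its mutable part is nonpositive in one seed, it is the $g$-vector of a cluster monomial, so it is nonnegative in another seed. There $p_{\mathsf B}^*X_j$ is a cluster monomial. Hence $p_{\mathsf B}^*H_j$ is the theta function whose $g$-vector in every seed is column $j$. The claims on $H_j$ follow from (T1) and the injectivity of $p_{\mathsf B}^*$. Changing the sign of the matrix and inverting all $X_l$ gives the remaining claims.
\end{proof}

Comparing \eqref{bmut} and \eqref{mut}, the negative of a tropical point $x$ of $\X$ mutates like a $g$-vector for $\A^\vee$. We write $\vartheta^\vee_x$ for the corresponding theta function. In a seed optimized for $j$ we have $\ord_j\vartheta_x^\vee=-x_j=[W_j](x)$. By the leading term argument, the $\vartheta_x^\vee$ with $x$ in $\Co=\{[W]\ge0\}$ form a basis of $\Ud$.

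\subsection{The Cartan matrix}\label{cartan}
Fix $I\subset M_0$. We choose a completion $\mathsf U=(u_{kl})$ such that, for each $i\in I$ and in a seed co-optimized for $i$,
\[
u_{ii}=-1,\qquad u_{ji}=0\quad(j\in M_0\setminus\{i\}),\qquad u_{ij}=0\quad(j\in M_0\setminus I).
\]
The first two conditions say that $\ord_jp_{\mathsf U}^*H_i=-\delta_{ij}$, and the third then says that $d_iu_{ij}+d_ju_{ji}=0$. So they do not depend on the seed. The entries with both indices in $M_0\setminus I$ are arbitrary. Put $Y_l=p_{\mathsf U}^*X_l$, and define
\[
c_{ij}=-u_{ij}-d_ju_{ji}/d_i\qquad(i,j\in I).
\]
Then $c_{ii}=2$ and $d_ic_{ij}=d_jc_{ji}$. In a seed co-optimized for $i$, each mutable $Y_k$ has nonpositive degree in $A_i$. By Lemma \ref{HW}, for $j\ne i$,
\begin{equation}\label{cij}
-c_{ij}=u_{ij}=\deg_{A_i}p_{\mathsf U}^*H_j\ge\ord_ip_{\mathsf U}^*H_j=0 .
\end{equation}
Thus $C=(c_{ij})$ is a symmetrizable generalized Cartan matrix. Shrinking $I$ gives a principal submatrix.

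Let $\mathsf B=\mathsf U+C$, with $C$ extended by zero, and put $\varphi=p_{\mathsf B}$. In a seed co-optimized for $i\in I$ we have $b_{ij}=\delta_{ij}$ for all $j\in M_0$. For $i\in I$,
\begin{equation}\label{phiU}
\varphi^*X_i=Y_i\prod_{j\in I}A_j^{c_{ji}},
\end{equation}
while $\varphi^*X_l=Y_l$ for $l\notin I$. For the dual ensemble, the matrix $-\mathsf B^T$ satisfies the conditions imposed on $\mathsf U$, and its Cartan matrix is $C^T$.

\begin{defi}
In a seed co-optimized for $i\in I$, let $e_i^c$ act on $\At$ and $\A$ by multiplying $A_i$ by $c$, and on $\X$ by $X_l\mapsto c^{b_{il}}X_l$. We call $W$ a \emph{decoration} if \eqref{gc} and \eqref{dec} hold for $f=W$, the functions $H_i$ above, and some invertible regular functions $\Gamma_i$ on $\X$.
\end{defi}

The map $\varphi$ commutes with $e_i^c$. We show below that $e_i^c$ does not depend on the chosen seed.

\begin{ex}
For $SL_3$ and the word $(1,2,1)$ we have $M_1=\{1\}$, $b_{1,-1}=b_{12}=1$ and $b_{1,-2}=b_{13}=-1$. The potential is
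\[
W=(X_{-1}^{-1}+X_2^{-1})(1+X_1^{-1})+X_{-2}^{-1}+X_3^{-1}.
\]
The map $e_{-1}^c$ multiplies $X_{-1}$ by $c$ and $X_1$ by $c^{-1}$. So \eqref{dec} holds with $\Gamma_{-1}=X_{-1}/(X_1X_2)$. The other frozen vertices are symmetric to this one after at most one mutation, and $W$ is a decoration for every $I$. The set $I=\{-1,-2\}$ gives type $A_2$, and $I=M_0$ gives type $A_3^{(1)}$. For $I=\{-1\}$ we have $f^B\circ\pi=X_{-1}^{-1}+X_1^{-1}X_2^{-1}$, and the other four terms form $\Wi$. If the vertex $2$ is deleted, then $W$ is no longer a decoration for $I=\{-1\}$.
\end{ex}

\subsection{Derivations}
Put $\theta_l=A_l\,\partial/\partial A_l$. For a rational function $H$ on $\X$ define the vector field
\[
\xi_H=\sum_{l\in M}d_l\;p_{\mathsf U}^*\Big(X_l\frac{\partial H}{\partial X_l}\Big)\,\theta_l .
\]

\begin{lem}
The vector field $\xi_H$ is independent of the seed.
\end{lem}

\begin{proof}
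Mutate at $k$. For $l\ne k$ put $\eta_l=\theta_l\log A_k'=[-b_{lk}]_++b_{lk}Y_k/(1+Y_k)$. Then $\theta_k'=-\theta_k$ and $\theta_l'=\theta_l+\eta_l\theta_k$. After pulling back the coefficients, \eqref{mut} gives
\[
d\log X_k'=-d\log X_k,\qquad d\log X_l'=d\log X_l+(d_l/d_k)\,\eta_l\,d\log X_k.
\]
So the assignment $d\log X_l\mapsto d_l\theta_l$ is the same in both seeds.
\end{proof}

For $i\in I$ we set $E_i=d_i^{-1}\xi_{H_i}$. In a seed co-optimized for $i$,
\begin{equation}\label{Ei}
E_i=Y_i\theta_i=(\text{a monomial in the parameters})\cdot\prod_{k\in M_1}A_k^{b_{ki}}\,\frac{\partial}{\partial A_i}.
\end{equation}
The generator $\theta_i=E_i/p_{\mathsf U}^*H_i$ of $e_i^c$ is therefore independent of the choice of such a seed. We denote by $E_i^\vee$ the corresponding derivations on $\A^\vee$.

In a seed co-optimized for $i$, let $\tp(f)$ be the part of $f$ of highest degree in $A_i$. Let $K$ be the set of mutable $k$ with $b_{ki}\ne0$. Then $\tp(\vartheta_g)$ is obtained by setting $Y_k=0$ in $P_g$ for $k\in K$.

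For $n\in\Z^{I\cup M_1}$ put $\theta_n=\sum_ld_ln_l\theta_l$, and define $\beta$ by $\theta_nY^{n'}=\beta(n,n')Y^{n'}$. The definition of $C$ gives
\begin{equation}\label{sym}
\beta(n,n')+\beta(n',n)=-\sum_{i,j\in I}d_ic_{ij}n_in_j' .
\end{equation}

The skew-symmetric case of the next statement is in \cite{Fei,FL}.

\begin{prop}\label{der}
The $E_i$ are locally nilpotent derivations of $\Ub$, and $(\ad E_i)^{1-c_{ij}}E_j=0$ for $i\ne j$. In a seed co-optimized for $i$, with $\mathbf u$ the $i$-th column of $\mathsf U$,
\[
E_i\vartheta_g\in g_i\,\vartheta_{g+\mathbf u}+\operatorname{span}\{\vartheta_{g'}\mid g_i'<g_i-1\}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{HW}, $E_i$ preserves the Laurent ring of every seed. By \eqref{Ei} it preserves $\Ub$ and is locally nilpotent there.

Work in a seed co-optimized for $i$, and use $s=1/Y_i$ as a coordinate in place of $A_i$. Then $E_i=\partial/\partial s$. Put $a=-c_{ij}$. The field $E_j$ is a linear combination of fields $Y^n\theta_n$ with $n\in\one_j+\Z_{\ge0}^{M_1}$, where $\one_j$ is a unit vector. By \eqref{cij} the degree $r$ of $Y^n$ in $s$ lies between $0$ and $a$. Since $\beta(\one_i,n)=d_ir$, equation \eqref{sym} gives $\theta_ns=-d_i(a-r)s$. So all coefficients of $E_j$ are polynomials in $s$ of degree at most $a$. This proves the Serre relation.

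The vector $\mathbf u$ vanishes on $M_1\setminus K$, so (T2) gives $Y_i\tp(\vartheta_g)=\tp(\vartheta_{g+\mathbf u})$. Hence $E_i\vartheta_g-g_i\vartheta_{g+\mathbf u}$ has degree less than $g_i-1$ in $A_i$. The leading term argument finishes the proof.
\end{proof}

On the dual side we put $\varepsilon_i(x)=-[H_i](x)$, and we let $\tilde e_i^{\,n}$ be the tropicalization of $e_i^c$ evaluated at $c=n$. In a seed co-optimized for $i$ we have $\varepsilon_i(x)=-x_i$ and $\tilde e_ix=x+(b_{il})_{l\in M}$. Proposition \ref{der} becomes
\begin{equation}\label{perfect}
E_i^\vee\vartheta^\vee_x\in\varepsilon_i(x)\,\vartheta^\vee_{\tilde e_ix}+\operatorname{span}\{\vartheta^\vee_{x'}\mid\varepsilon_i(x')<\varepsilon_i(x)-1\}.
\end{equation}
Thus the theta basis of $\Ud$ is perfect. For $x\in\Co$ and $n\ge0$, the point $\tilde e_i^{\,n}x$ lies in $\Co$ exactly when $n\le\varepsilon_i(x)$: one direction follows from \eqref{perfect}, and the other holds because $X_i^{-1}$ is a term of $W$.

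\subsection{The map to the base affine space}

\begin{prop}\label{moment}
Let $C$ be of finite type.
\begin{enumerate}
\item The $E_i$ integrate to an action of $\N$ on $\Ub(\At)$.
\item There is a unique $\n$-equivariant algebra homomorphism $\rho:\C[G/\N]\to\Ub(\At)$ with $\rho(\Delta_{\omega_i})=A_i$. It defines a regular map $\mu:\At\to B_-\subset G/\N$.
\item We have $\mu=\gamma\cdot(\nu\circ\varphi)$, where $\gamma:\At\to T$ is given by $\omega_i(\gamma)=A_i$, and $\nu:\X\to\N_-$ is regular.
\item There is a Weyl group element $w$ such that $\mu$ maps a generic $\N$-orbit isomorphically onto $BwB/B$.
\end{enumerate}
\end{prop}

Here orbits are taken in the spectrum of a finitely generated $\N$-stable subalgebra containing a cluster, the inverses of the parameters and the image of $\rho$. This variety is birational to $\At$.

\begin{proof}
(1) By Proposition \ref{der} the Lie algebra $\n$ acts. It is spanned by conjugates of the $e_i$ under products of the $\exp(s\ad e_j)$, and these conjugates act locally nilpotently. So the action is locally finite by the Poincar\'e--Birkhoff--Witt theorem, and it is locally nilpotent by Lie's theorem.

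(2) For dominant $\lambda=\sum\lambda_i\omega_i$ put $A^\lambda=\prod A_i^{\lambda_i}$. Then $E_i^{\lambda_i+1}A^\lambda=0$ by \eqref{Ei}. So there is a unique $\n$-linear map $\rho:V_\lambda\to\Ub$ with $\Delta_\lambda\mapsto A^\lambda$. We must show that $\rho$ is multiplicative.

Normalize the invariant form by $(\alpha_i,\alpha_j)=d_ic_{ij}$. Fix a seed. The monomials $A^\lambda Y^n$, with $n\in\Z^{I\cup M_1}$, are linearly independent on $\At$. Give such a monomial the degree $\lambda$ and the weight $-\lambda+\sum_{i\in I}n_i\alpha_i$. The image of $\rho$ lies in their span, and $\rho$ preserves degrees and weights. Extend $\xi$ linearly to this span by $\xi_{A^\lambda Y^n}=A^\lambda Y^n\theta_n$. For homogeneous $f,f'$ of degrees $\lambda,\lambda'$, equation \eqref{sym} gives
\begin{equation}\label{sym2}
\xi_f(f')+\xi_{f'}(f)=\big((\lambda,\lambda')-(\wt f,\wt f')\big)ff'.
\end{equation}
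For monomials one checks directly that
\[
[\xi_f,\xi_{f'}]=\xi_{\xi_f(f')}-\frac{\xi_f(f')+\xi_{f'}(f)}{f}\,\xi_f.
\]
Applying this to the monomials of $p_{\mathsf U}^*H_i$, which have degree $0$ and weight $\alpha_i$, we get
\begin{equation}\label{comm}
[E_i,\xi_f]=\xi_{E_if}+(\alpha_i,\wt f)\,fE_i .
\end{equation}

Choose root vectors with $(e_\alpha,f_\alpha)=1$ for $\alpha>0$, and let $E_\alpha$ be the derivation by which $e_\alpha$ acts. We claim that
\begin{equation}\label{star}
\xi_{\rho(v)}=\sum_{\alpha>0}\rho(f_\alpha v)E_\alpha\qquad(v\in V_\lambda).
\end{equation}
Both sides vanish for $v=\Delta_\lambda$. Invariance of the form gives
\[
\sum_{\alpha>0}\big([e_i,f_\alpha]\otimes e_\alpha+f_\alpha\otimes[e_i,e_\alpha]\big)=d_ih_i\otimes e_i.
\]
So the right-hand side of \eqref{star} obeys the recursion \eqref{comm} in passing from $v$ to $e_iv$. This proves the claim.

Insert \eqref{star} into \eqref{sym2}. The result says that $v\otimes v'\mapsto\rho(v)\rho(v')$ vanishes on the image of $\Omega-(\lambda,\lambda')$, where $\Omega$ is the split Casimir operator on $V_\lambda\otimes V_{\lambda'}$. This image is the sum of the summands other than $V_{\lambda+\lambda'}$, as in Kostant's quadratic relations. So the map factors through the product $V_\lambda\otimes V_{\lambda'}\to V_{\lambda+\lambda'}$. The induced map is $\n$-linear and agrees with $\rho$ on $\Delta_{\lambda+\lambda'}$, hence everywhere. Finally, the $A_i$ are invertible on $\At$, so $\mu$ takes values in $B_-$.

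(3) If $v\in V_\lambda$ has weight $\zeta-\lambda$, then in every seed $\rho(v)=A^\lambda H(Y)$ for a Laurent polynomial $H$ of weight $\zeta$. By \eqref{phiU} we have $v(\gamma^{-1}\mu)=\zeta(\gamma)H(Y)=\varphi^*H$.

(4) The closure of the image of $\mu$ in $G/B$ is irreducible and $\N$-stable, so it is a Schubert variety $X_w$. Let $p$ be generic and $b=\mu(p)$. For regular $\lambda$, the differentials of the $v\in V_\lambda$ with $\rho(v)=0$ span the conormal space of $X_w$ at $bB$. The $f_\alpha$ give a basis of the tangent space of $G/B$ at this point. So the elements $\sum_\alpha(f_\alpha v)(b)\,e_\alpha$ span a subspace of $\n$ of dimension $\ell(w_0)-\ell(w)$. By \eqref{star} their vector fields vanish at $p$. Hence $\dim\N p\le\ell(w)$. The orbit maps onto $BwB/B$ and the stabilizers are connected, so the map is an isomorphism.
\end{proof}

\begin{cor}\label{verma}
For any $I$, the $e_i^c$ satisfy the Verma relations on $\At$ and on $\X$.
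\end{cor}

\begin{proof}
Each relation concerns a pair $\{i,j\}$ of finite type, and we apply Proposition \ref{moment} to this pair. The pull-back of $\Delta_{s_i\omega_i}/\Delta_{\omega_i}$ is $\phi_i=E_iA_i/A_i\ne0$. By \eqref{Ei}, $x_i(s)$ multiplies $A_i$ by $1+s\phi_i$ and fixes the other variables of a co-optimized seed. So $e_i^c(p)=x_i((c-1)/\phi_i(p))p$, and (BK1) applies. The relations descend to $\X$ because $\varphi$ is dominant.
\end{proof}

\section{Decorations and actions on the mirror}

\begin{thm}\label{equiv}
Conditions (a) and (b) of Theorem \ref{A} are equivalent.
\end{thm}

\begin{proof}
By \eqref{mut}, a monomial $X^n$ is invertible and regular on $\X$ if and only if $\sum_lb_{kl}n_l=0$ for all $k\in M_1$. This says that the grading of $\A^\vee$ in which $A^{-x}$ has degree $\langle n,x\rangle$ gives every mutable $Y_k$ degree $0$. So such monomials $\Gamma$ correspond to the $\Z$-gradings in which all cluster variables are homogeneous, and $\vartheta_x^\vee$ has degree $[\Gamma](x)$. Let $h_i$ be the derivation of the grading given by a monomial $\Gamma_i$, and put $\wt_i=[\Gamma_i]$. By \eqref{Ei}, the first equation of \eqref{gc} is equivalent to
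\begin{equation}\label{hE}
[h_j,E_i^\vee]=c_{ij}E_i^\vee .
\end{equation}

Work in a seed co-optimized for $i$. By Lemma \ref{HW}, each monomial $X^m$ of $W$ has exactly one nonzero frozen exponent. It equals $-1$, and we call its position $j(m)$. The map $e_i^c$ multiplies $X^m$ by $c^{r(m)}$, where $r(m)\ge-\delta_{i,j(m)}$. We have
\begin{equation}\label{string}
\tilde e_i^{\,n}x\in\Co\quad\Longleftrightarrow\quad\langle m,x\rangle+n\,r(m)\ge0\ \text{ for all monomials $X^m$ of $W$}.
\end{equation}

\emph{(a) implies (b).} By \eqref{dec}, the only terms of $W$ with $r\ne0$ are $X_i^{-1}$ and $\Gamma_i/X_i$. So for $x\in\Co$ the condition \eqref{string} reads
\begin{equation}\label{semi}
-\varepsilon_i(x)-\wt_i(x)\le n\le\varepsilon_i(x).
\end{equation}
Hence for $n\ge0$ the map $\tilde e_i^{\,n}$ is a bijection from the points of $\Co$ with $\wt_i=-n$ to those with $\wt_i=n$. By the triangularity \eqref{perfect}, $(E_i^\vee)^n$ is an isomorphism between the corresponding eigenspaces of $h_i$. Since $E_i^\vee$ is locally nilpotent, the Lefschetz decomposition gives an operator $F_i$ for which $(E_i^\vee,h_i,F_i)$ makes $\Ud$ a locally finite $\mathfrak{sl}_2$-module.

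If $V$ is a finite-dimensional $\mathfrak{sl}_2$-module, then $\operatorname{Hom}(V,\Ud)$ is locally finite. In such a module, a vector of weight $-a\le0$ killed by $(E_i^\vee)^{a+1}$ is killed by $F_i$. Likewise, a vector of weight $a\ge0$ killed by $E_i^\vee$ is killed by $F_i^{a+1}$. We apply this to restrictions of maps to finite-dimensional submodules.
\begin{itemize}
\item The multiplication $\Ud\otimes\Ud\to\Ud$ commutes with $E_i^\vee$ and $h_i$, hence with $F_i$. So $F_i$ is a derivation.
\item The same holds for $2h_j-c_{ij}h_i$. So $[h_j,F_i]=-c_{ij}F_i$.
\item For $j\ne i$, the operator $E_j^\vee$ has weight $c_{ji}$ and is killed by $(\ad E_i^\vee)^{1-c_{ji}}$. So $[F_i,E_j^\vee]=0$.
\item For $j\ne i$, the operator $F_j$ has weight $-c_{ji}$ and commutes with $E_i^\vee$. So $(\ad F_i)^{1-c_{ji}}F_j=0$.
\end{itemize}
Together with \eqref{hE} and Proposition \ref{der}, these are the defining relations of $\g^\vee$ \cite[Theorem 9.11]{Kac}.

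\emph{(b) implies (a).} The $h_i$ define invertible monomials $\Gamma_i$ satisfying \eqref{gc}. By \eqref{perfect}, the $\vartheta_x^\vee$ with $x\in\Co$ and $2\varepsilon_i(x)+\wt_i(x)\le d$ span the sum of the irreducible $\mathfrak{sl}_2$-submodules of highest weight at most $d$. On the isotypic subquotient of highest weight $d$, the operator $E_i^\vee$ acts on the basis by $\tilde e_i$ up to scalars, and all its Jordan blocks have size $d+1$. So the strings in $\Co$ are given by \eqref{semi}. Comparison with \eqref{string} shows that for $x\in\Co$
\begin{equation}\label{mins}
-x_i=\min_{r(m)=-1}\langle m,x\rangle,\qquad
\wt_i(x)-x_i=\min_{r(m)>0}\big\lfloor\langle m,x\rangle/r(m)\big\rfloor .
\end{equation}
Every lattice point can be moved into $\Co$ by lowering its frozen coordinates. Hence a linear form which has no frozen part and is nonnegative on $\Co$ is zero. Applied to $m+\one_i$, this shows that $X_i^{-1}$ is the only monomial with $r=-1$. Its coefficient is $1$.

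After scaling $x$ we may drop the floor in \eqref{mins}. Since $\Co$ has full dimension, the linear form $\wt_i-x_i$ equals $m_0/r(m_0)$ for some $m_0$ with $r(m_0)>0$. Integrality at the position $j(m_0)$ gives $r(m_0)=1$. Let $r(m)>0$. Then $m/r(m)-m_0$ is nonnegative on $\Co$. Evaluating at $-\one_{j(m_0)}\in\Co$ gives $j(m)=j(m_0)$ and $r(m)=1$. So $m-m_0$ has no frozen part, and $m=m_0$.

Thus $W$ has exactly one term with $r>0$. It is a scalar multiple of $\Gamma_i/X_i$ and has $r=1$. After rescaling $\Gamma_i$, this is \eqref{dec}.
\end{proof}

When $W$ is a decoration, we denote by $\bar\imath$ the frozen vertex for which $\Gamma_i/X_i$ is a term of $W_{\bar\imath}$ in a seed co-optimized for $i$. This term pulls back to the top part of the cluster monomial $\varphi^*W_{\bar\imath}$. So it gives the $g$-vector of $\varphi^*W_{\bar\imath}$, and its coefficient is $1$.

The next statement is proved by the growth argument that Fei \cite{Fei} uses for $\tau$-exact pairs.

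\begin{prop}\label{type}
If $W$ is a decoration, then every component of $C$ is of finite or affine type.
\end{prop}

\begin{proof}
Shrinking $I$, suppose that $C$ is indecomposable and indefinite. We show that $\n^\vee$ acts faithfully. Otherwise choose a nonzero element $v\in\n^\vee$ of the kernel which is an eigenvector for all $h_i$, with the largest height of its root components as small as possible. If $v$ has no component of height $1$, then some $[f_i,v]$ is nonzero by \cite[Lemma 1.5]{Kac}, contradicting minimality. So $v$ involves some $e_i$. If $\alpha\ne\alpha_i$ is the root of another component, then $\alpha(h_i)=2$, and $\alpha-\alpha_i$ is a positive root vanishing on all $h_j$. This is impossible in indefinite type \cite[Theorem 4.3]{Kac}. So $v$ is a multiple of $e_i$, whereas $E_i^\vee\ne0$.

A Lie algebra generated by finitely many Laurent vector fields has polynomial growth. But $\n^\vee$ contains a free Lie algebra on two generators, by \cite[Theorem 5.6, Corollary 11.12]{Kac}. This is a contradiction.
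\end{proof}

\section{Seeds adapted to words}\label{adapted}

In this section and the next, $W$ is a decoration and $C$ is of finite type. We put $m=\ell(w)$, with $w$ as in Proposition \ref{moment}.

\subsection{The map $\pi$}
Define $\Gamma:\X\to\bar T$ by $\alpha_i(\Gamma)=\Gamma_i$, and put
\[
\pi=\Gamma\cdot\nu:\X\to\bar B_- .
\]
Let $\kappa:\At\to\bar T$ be given by $\kappa_i=\alpha_i(\kappa)=\varphi^*\Gamma_i/\alpha_i(\gamma)$. Since $\Gamma_i$ is invertible, $\kappa_i$ is a monomial in the frozen variables and the parameters. By \eqref{gc} it involves no $A_j$ with $j\in I$. So $\kappa$ is $\N$-invariant, and $\pi\circ\varphi=\kappa\mu$ in the adjoint group.

Let $\mathcal R$ be obtained from $\Ub(\At)$ by inverting the $A_j$ with $j\in M_0\setminus I$. For the rest of this section and the next we replace $E_i$ by $\kappa_i^{-1}E_i$ and $\mu$ by $\kappa\mu\kappa^{-1}$. This conjugates the action by $\kappa$. So $\N$ acts on $\mathcal R$ with the same generic orbits as before, and $\mu$ is still equivariant. We now have
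\[
\pi\circ\varphi=\mu\kappa,\qquad \phi_i:=E_iA_i/A_i=\varphi^*(H_i/\Gamma_i),\qquad x_i(s)p=e_i^{1+s\phi_i(p)}(p).
\]
It follows that $\pi$ preserves $\Gamma_i$ and $H_i$ and commutes with $e_i^c$.

\begin{lem}\label{inv}
We have $w=w_P$ for a standard parabolic subgroup $P$, and the generic values of $\pi$ lie in $\N Z(L_P)\bar w_P\N$. The function $\Wi=W-f^P\circ\pi$ is invariant under all $e_i^c$.
\end{lem}

\begin{proof}
Put $\Pi=\pi\circ\varphi$. If $n\in\N$ and both $p$ and $np$ lie in a fixed torus chart, write $\Pi(np)=n\Pi(p)n'$ with $n'\in\N$. We claim that
\begin{equation}\label{cocycle}
W(\varphi(np))=\chi(n)+W(\varphi(p))+\chi(n').
\end{equation}
For $n=x_i(s)$ this follows from \eqref{dec} and \eqref{model}. The formula is compatible with products, so it holds for generic $(n,p)$, and by continuity wherever it makes sense.

Let $p$ be generic and suppose that $n\Pi(p)n'=\Pi(p)$. Then $np=p$ by Proposition \ref{moment}(4), so $\chi(n)+\chi(n')=0$. Thus (BK2) applies to the double coset of $\Pi(p)$. The function $f^P\circ\pi$ also satisfies \eqref{cocycle}, so the difference is invariant.
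\end{proof}

\subsection{Maximal raising}
For nonzero $f\in\mathcal R$ let $n_i(f)$ be the largest $n$ with $E_i^nf\ne0$, and put $R_if=E_i^nf/n!$ for this $n$. In a seed co-optimized for $i$,
\begin{equation}\label{Rtop}
n_i(f)=\deg_{A_i}f,\qquad R_if=\phi_i^{\,n_i(f)}\tp(f).
\end{equation}
So $R_i$ is multiplicative and extends to fractions. Its values are invariant under $e_i^c$.

\begin{lem}\label{R}
Let $f\in\mathcal R$ be a cluster monomial.
\begin{enumerate}
\item $R_if$ is a cluster monomial, and $f$ is determined by $n_i(f)$ and $R_if$.
\item If $y$ is a tropical point of $\At$ with $[\varphi^*W](y)\ge0$ and $[\phi_i](y)=0$, then $[R_if](y)=[f](y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (T2), $\tp(f)$ is a Laurent monomial in a seed reached without mutating at the neighbours of $i$. The function $\phi_i$ is a Laurent monomial in the same seed. So $R_if$ is one too, and it lies in $\U$. By \eqref{Rtop}, the pair $(n_i(f),R_if)$ determines the $g$-vector of $f$.

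(2) Put $n=n_i(f)$. The terms of $\tp(f)$ are among those of $f$, so $[f](y)\le[R_if](y)$ by \eqref{Rtop}.

The cluster monomial $\psi=\varphi^*W_{\bar\imath}$ has top part $\phi_i^{-1}$. Hence the product $\psi^nR_if$ of theta functions has the same leading monomial as $f$. By (T1), $\psi^nR_if-f$ is a nonnegative combination of theta functions. Therefore
\[
[f](y)\ge n[\psi](y)+[R_if](y)\ge[R_if](y).\qedhere
\]
\end{proof}

For an arbitrary word $\ii=(i_1,\dots,i_r)$ in $I$ we define
\[
D_k=R_{i_1}\cdots R_{i_k}A_{i_k},\qquad u_k^{\ii}=R_{i_1}\cdots R_{i_{k-1}}\phi_{i_k}.
\]
Since $\phi_i=R_iA_i/A_i$ and $R_jA_i=A_i$ for $j\ne i$, we have $u_k^\ii=D_k/D_{k^-}$. Here $k^-$ is the previous occurrence of the letter $i_k$, and $D_{k^-}=A_{i_k}$ if there is none.

\begin{lem}\label{str}
Let $y$ be a tropical point of $\At$ lying over $x\in\Co$. The string datum of $x$ along $\ii$ is given by $a_k=-[u_k^\ii](y)$.
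\end{lem}

\begin{proof}
For $k=1$ this is \eqref{semi}. Let $y'$ be the image of $y$ under the tropicalization of $e_{i_1}^c$ at $c=-a_1$. It lies over $\tilde f_{i_1}^{a_1}x$ and satisfies $[\phi_{i_1}](y')=0$. For $k>1$ the function $h=R_{i_2}\cdots R_{i_{k-1}}\phi_{i_k}$ is a ratio of cluster monomials in $\mathcal R$. By invariance of $R_{i_1}h$, by Lemma \ref{R}(2), and by induction on $k$,
\[
[R_{i_1}h](y)=[R_{i_1}h](y')=[h](y')=-a_k.\qedhere
\]
\end{proof}

\begin{prop}\label{seeds}
There is a set $\mathcal Q$ of $\dim\At-m$ variables of one seed which generates the field of $\N$-invariant rational functions on $\At$. For every word $\ii$ there is a seed in which the elements of $\mathcal Q$ and all $u_k^\ii$ are Laurent monomials.
\end{prop}

\begin{proof}
We use repeatedly that a factor in $\mathcal R$ of a cluster monomial is a unit in the Laurent ring of the same seed.

Fix a reduced word $(j_1,\dots,j_N)$ of $w_0$. For nonzero $f\in\mathcal R$ put $f^+=R_{j_N}\cdots R_{j_1}f$, and let $\mathbf n(f)\in\Z^N$ list the successive exponents. The element $f^+$ is $\N$-invariant. Indeed, a finite-dimensional $\N$-module embeds in a $G$-module, and there the claim follows from the corresponding property of crystals \cite{Lit} by expanding in the dual canonical basis.

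The vector $\mathbf n(f)$ is the lexicographic degree of $f(x_{j_1}(s_1)\cdots x_{j_N}(s_N)p)$ in the variables $s_k$. Up to sign it therefore extends to a valuation of $\C(\At)$ which is trivial on the invariant field. By Proposition \ref{moment}(4), $\C(\At)$ has transcendence degree $m$ over that field. So the value group has rank at most $m$.

Let $f$ run through the monomials with nonnegative exponents in one seed, including the parameters. By Lemma \ref{R}(1), the map $f\mapsto(\mathbf n(f),f^+)$ is an injective homomorphism of monoids. Applying that lemma to the product of all variables shows that the $f^+$ are cluster monomials of a single seed. They generate a group of rank at least $\dim\At-m$. Factors of invariants are invariant, so this seed has at least $\dim\At-m$ invariant variables. Call their set $\mathcal Q$. The invariant field has transcendence degree $\dim\At-m$, and $\C(\mathcal Q)$ is algebraically closed in $\C(\At)$. So the two fields coincide.

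Given $\ii$ of length $r$, let $Q_{r+1}$ be the product of the elements of $\mathcal Q$, and put $Q_k=R_{i_k}(A_{i_k}Q_{k+1})$. Frozen variables belong to every seed, so each $Q_k$ is a cluster monomial by Lemma \ref{R}(1). By multiplicativity $Q_1=Q_{r+1}D_1\cdots D_r$. A seed in which $Q_1$ is a monomial has the required property.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
Parts (1) and (2) are Corollary \ref{verma} and Theorem \ref{equiv}. By Lemma \ref{inv}, it remains to prove the positivity of $\Wi$.

Let $\mathbf j$ be a reduced word of $w$, and take a seed $\Sigma$ for $\mathbf j$ as in Proposition \ref{seeds}. The minors $\Delta_{v\omega_i}$ with $v\le w$ do not vanish identically on the Schubert variety $X_w$. So \eqref{extremal} gives $D_k=\mu^*\Delta_{v_k\omega_{j_k}}$. Hence $u_k^{\mathbf j}$ is the pull-back under $\pi\circ\varphi$ of the function $u_k$ of \eqref{uk}.

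The group $\N\cap\bar w\N_-\bar w^{-1}$ acts simply transitively on $BwB/B$ and on generic $\N$-orbits. So $\At$ is birational to the product of $BwB/B$ and the space of orbits. Thus $\mathcal Q$ and the $u_k^{\mathbf j}$ generate $\C(\At)$, and they form a basis of the group of Laurent monomials of $\Sigma$.

A rational function on $\X$ whose pull-back is a monomial is itself a monomial in the same seed. Let $L^*$ be the group of functions on $\X$ which pull back to Laurent monomials in $\mathcal Q$, and let $L$ be its dual lattice. We conclude that the group of monomials of $\X$ in the seed $\Sigma$ is
\begin{equation}\label{split}
\Z u_1\oplus\dots\oplus\Z u_m\oplus L^*,
\end{equation}
where we write $u_k$ for $u_k\circ\pi$. The invariant function $\Wi$ depends only on $L^*$.

Write an element of $\bar B_-$ in the Bruhat cell of $w$ as $n\tau\bar wn'$, with $n\in\N\cap\bar w\N_-\bar w^{-1}$, $\tau\in\bar T$ and $n'\in\N$. Then $\chi(n)+\chi(n')$ extends $f^P$ to the whole cell. Put $q_i=\prod_l\Delta_{w\omega_l}^{-c_{li}}$. This is an $\N\times\N$-invariant function on the cell of the adjoint group, and \eqref{uk} gives
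\begin{equation}\label{Gq}
\Gamma_i=q_i^{-1}\prod_{k=1}^m u_k^{-c_{j_ki}} .
\end{equation}
So $q_i\circ\pi\in L^*$, and we denote it by $q_i$ as well.

The regular functions $\chi_i(n)$ and $\chi_i(n')/q_i$ are invariant under right multiplication by $\bar T$. So they are Laurent polynomials $S_i(u)$ and $S_i'(u)$. Under left multiplication by $\bar T$ they have the nonzero weights $\alpha_i$ and $w\alpha_i$, so neither has a constant term. We obtain
\begin{equation}\label{Wsplit}
W=\sum_{i\in I}\big(S_i(u)+q_iS_i'(u)\big)+\Wi .
\end{equation}
Therefore $\Wi$ is the sum of those terms of $W$ in the seed $\Sigma$ which do not involve the $u_k$. Its coefficients are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Tropicalizing the elements of $L^*$ gives a map $x\mapsto z(x)\in L$ which is invariant under the crystal operators. Define $\lambda(z)$ by $\lambda(z)(h_i)=[q_i](z)$. If $\Wi=0$, the condition $[\Wi]\ge0$ is understood to be empty.

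By \eqref{split} and Lemma \ref{str}, a point $x$ of $\Co$ is determined by the pair $(a,z)$, where $a$ is its string datum along $\mathbf j$. By \eqref{perfect} and (BK3), $\Co$ is a disjoint union of crystals of irreducible $\g^\vee$-modules, one for each summand of $\Ud$. A lowest weight element has $a=0$. Hence each nonempty fibre of $z$ is a single component with lowest weight element $(0,z)$. By \eqref{Gq} its lowest weight is $-\lambda(z)$.

If the fibre over $z$ is nonempty, then $\lambda(z)$ is dominant, and $[\Wi](z)\ge0$ because the terms of $\Wi$ are terms of $W$. Conversely, if $z\in\mathcal M$, then $(0,z)\in\Co$ by \eqref{Wsplit}. So the components are indexed by $\mathcal M$, which proves the statement on multiplicities.

Now let $\ii$ be any reduced word of $w_0$. By the definition of $\gr\mathcal S_\ii$, sending $x$ to its string datum along $\ii$ and to $z(x)$ is a bijection onto the stated set. Take a seed for $\ii$ as in Proposition \ref{seeds}. There the elements of $L^*$ are monomials, so $z$ is linear. The tropicalization of $\varphi$ has an integral linear section in this seed. So the string datum is linear as well, by Lemma \ref{str}.
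\end{proof}

\section{The base affine space}

Let $G$ be simple and simply connected of rank at least two, and put $N=\ell(w_0)$. For a reduced word $\ii$ of $w_0$, the seed $\Sigma_\ii$ of the double Bruhat cell $B_-\cap Bw_0B\subset G/\N$ has the variables
\[
A_{-a}=\Delta_{\omega_a},\qquad A_k=\Delta_{v_k\omega_{i_k}}\quad(1\le k\le N),
\]
where $a$ runs through the Dynkin diagram. The frozen variables are the $\Delta_{\omega_a}$ and the $\Delta_{w_0\omega_a}$. The exchange matrix has full rank \cite[Proposition 2.6]{BFZ}, and the cluster variables are weight vectors for $T\times T$. The seeds $\Sigma_\ii$ are mutation equivalent and have green-to-red sequences \cite{SW}. The Langlands dual ensemble is that of the simply connected group $G^\vee$ with the dual Lie algebra.

The only mutable neighbour of the vertex $-i_1$ is $1$, and the only mutable neighbour of $N$ is $N^-$. We fix the sign of the exchange matrix so that
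\begin{equation}\label{ends}
b_{1,-i_1}=1,\qquad b_{N^-,N}=-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Cc}]
Every letter is the first letter of one reduced word of $w_0$ and the last letter of another. By \eqref{ends} and Lemma \ref{HW}, the ensemble is admissible. Let $I$ be the set of the vertices $-a$, identified with the Dynkin diagram.

Let $i_1=a$. By \eqref{extremal}, $e_a$ kills every variable of $\Sigma_\ii$ except $A_{-a}$, and $e_aA_{-a}=A_1$. So $e_a=E_a$ on $\A$ by \eqref{Ei}. By \eqref{cij}, for $b\ne a$ the number $-c_{ab}$ is the largest $n$ with $e_a^n\Delta_{s_b\omega_b}\ne0$. So $C$ is the Cartan matrix of $G$.

Let $i_N=a$, and define $a^*$ by $w_0\alpha_a=-\alpha_{a^*}$. Since $v_k^{-1}\alpha_{a^*}>0$ for $k<N$, the operator $f_{a^*}$ kills every variable except $A_N$, and $f_{a^*}A_N=A_{N^-}$. So $f_{a^*}$ is the derivation \eqref{Ei} attached to the vertex $N$ for the opposite exchange matrix. By Proposition \ref{der} it preserves $\Ub$ and is locally nilpotent there.

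The same arguments apply to $G^\vee$, so condition (b) holds and $W$ is a decoration.

On $\A$ the homomorphism $\rho$ is the inclusion of $\C[G/\N]$, by equivariance. So $\mu$ is the natural map to $B_-$, and $w=w_0$, $P=B$.

Let $j\in M_0\setminus I$ and $i\in I$. In a seed co-optimized for $i$, Lemma \ref{HW} gives $\ord_i\varphi^*W_j=-b_{ij}=0$. So in a seed optimized for $j$, the monomial $\varphi^*W_j$ does not involve $A_i$. We can therefore choose the free entries of $\mathsf B$ so that on $\A$, whenever $i_N=a$,
\[
\varphi^*W_N=A_{N^-}/A_N=\Delta_{w_0s_a\omega_a}/\Delta_{w_0\omega_a}.
\]
Applying $e_{a^*}$ to this function gives $1$. On the other hand, \eqref{dec} and \eqref{phiU} show that the derivation $E_i$ of \eqref{Ei} sends $\varphi^*W_j$ to $\delta_{j\bar\imath}\,\kappa_i$ for $j\notin I$. Hence $\kappa=1$ on $\A$, and $\pi\circ\varphi$ is the quotient by the centre. In particular $\varphi:\A\to\X$ is dominant.

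The mutable $Y_k$ are $T\times T$-invariant. So all terms of $\varphi^*W_j$ have the same weight, in every seed. For $j\notin I$ their right weight is zero, by the last displayed formula. For $j\in I$ their weight is that of $1/\varphi^*H_j$, and its left part is zero. A term of $\varphi^*\Wi$ would be a nonconstant $\N\times\N$-invariant weight vector on $Bw_0B$. Its left and right weights would be $w_0\zeta$ and $\zeta$ with $\zeta\ne0$. So $\Wi=0$, and $f^B=W\circ\varphi$.

The algebra $\Ud$ is a locally finite $\g^\vee$-module of rational functions on the base affine space of $G^\vee$. Its lowest weight vectors are multiples of the principal minors, and all of these occur. So each irreducible module occurs exactly once, and $\lambda$ identifies $\mathcal M$ with the monoid of dominant weights.

Finally, the functions $u_k\circ\pi$ and $q_i\circ\pi$ pull back to monomials in the variables of $\Sigma_\ii$. Since $\varphi$ is an isogeny on this chart, they are monomials on $\X$ in the seed $\Sigma_\ii$. So the bijection of Theorem \ref{B} is linear in this seed. It identifies the cone with $\gr\mathcal S_\ii$, and it is unimodular because both cones generate their lattices.
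\end{proof}

\begin{rem}
The verification of (b) used only the first and the last letter of the word. It applies without change to the left action on the open double Bruhat cell $B w_0B\cap B_-w_0B_-$ of $G$, using double reduced words which begin, respectively end, with a letter of the left Weyl group element. It also passes to any subset of $I$. So Theorems \ref{A} and \ref{B} cover the cluster structure of the group itself, as well as the restrictions of these actions to Levi subalgebras.
\end{rem}

\end{document}
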